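\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\I}{{\rm i}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aip}{\mathcal{A}_2}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\FG}{F_{\mathrm{GOE}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the endpoint formula for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

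\begin{abstract}
  We prove the formula of Moreno Flores, Quastel and Remenik for the joint law of the
  height and location of the maximum of the parabolic Airy$_2$ process, starting from the
  finite-dimensional distributions of the process. The density comes from differentiating
  the joint distribution function of the maxima over two complementary half-lines, which we
  compute by inclusion--exclusion and reflection. The argument also shows that the maximizer
  is unique.
\end{abstract}

\maketitle

\section{Introduction}

Place independent, identically distributed geometric weights on the sites of $\zz_+^2$, and
consider the largest weight collected by an up-right path from the origin to $(n+y,n-y)$.
Johansson \cite{Joh03} proved that, with $y$ measured on the scale $n^{2/3}$ and the centered
weight on the scale $n^{1/3}$, this function of $y$ converges to
\[h(t)=\aip(t)-t^2.\]
Here $\aip$ is the \emph{Airy$_2$ process} \cite{PS02,Joh03}, the stationary process with
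continuous paths such that, for $t_1<\dots<t_n$,
\begin{equation}\label{eq:def}
  \pp\big(\aip(t_j)\leq x_j,\ j=1,\dots,n\big)
  =\det(I-K_{\rm ext})_{\bigoplus_jL^2((x_j,\infty))},
\end{equation}
where the right side is the Fredholm series of the kernel
\[K_{\rm ext}(j,x;k,y)=\Big(\int_0^\infty-\uno{j<k}\int_{-\infty}^\infty\Big)d\lambda\,
  e^{\lambda(t_k-t_j)}\Ai(x+\lambda)\Ai(y+\lambda).\]
He also proved that the rescaled endpoint of the best path of length $2n$ converges in
distribution to the maximizer of $h$, provided the latter is unique. Uniqueness was
established in \cite{CH14,MFQR13,Pim14}.

Moreno Flores, Quastel and Remenik \cite{MFQR13} found the joint law of the maximizer and of
$\cm=\sup_{t\in\rr}h(t)$. The purpose of this article is to give a simpler proof of their
result, which we state in their notation. Write $P_0$ for the projection of $L^2(\rr)$ onto
$L^2([0,\infty))$ and $B_m$ for the operator with kernel $\Ai(x+y+m)$. By \cite{FS05}, the
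Tracy--Widom GOE distribution function satisfies
\begin{equation}\label{eq:FS}
  \FG(m)=\det(I-P_0B_mP_0).
\end{equation}
This function is strictly positive \cite{TW96}, so $\varrho_m=(I-P_0B_mP_0)^{-1}$ exists. Set
\begin{align*}
  \psi_{t,m}(x)&=2e^{xt}\big[t\Ai(x+m+t^2)+\Ai'(x+m+t^2)\big],\\
  \Psi_{t,m}(x,y)&=2^{1/3}\psi_{t,m}(2^{1/3}x)\,\psi_{-t,m}(2^{1/3}y),\\
  \gamma(t,m)&=2^{1/3}\int_0^\infty dx\int_0^\infty dy\,
  \psi_{-t,4^{-1/3}m}(2^{1/3}x)\,\varrho_m(x,y)\,\psi_{t,4^{-1/3}m}(2^{1/3}y).
\end{align*}

\begin{thm}[\cite{MFQR13}]\label{thm:main}
  Almost surely, $h$ attains its supremum at exactly one point $\ct$. The pair $(\ct,\cm)$
  has density
  \begin{equation}\label{eq:main}
    \begin{split}
      f(t,m)&=\gamma(t,4^{1/3}m)\FG(4^{1/3}m)\\
      &=\det\!\big(I-P_0B_{4^{1/3}m}P_0+P_0\Psi_{t,m}P_0\big)-\FG(4^{1/3}m).
    \end{split}
  \end{equation}
\end{thm}

The proof in \cite{MFQR13} restricts $h$ to $[-L,L]$, raises a barrier by $\ep$ on an interval
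of length $\delta$, and follows the resulting difference quotient of determinants through the
limits $\ep\to0$, $\delta\to0$ and $L\to\infty$. It rests on the continuum statistics formula
of \cite{CQR13} and on the large $L$ asymptotics proved there, which require an analysis of
oscillatory Airy integrals. Uniqueness is either taken from \cite{CH14} or obtained from a
further contour integral computation of the total mass of $f$.

We work instead with
\[X_t=\sup_{r\leq t}h(r)\qquad\text{and}\qquad Y_t=\sup_{r\geq t}h(r).\]
The maximum lies to the right of $t$ exactly when $X_t<Y_t$. The joint distribution function of
$X_t$ and $Y_t$ is the determinant of an explicit operator which is smooth in all its
parameters, so the density is obtained by ordinary differentiation, and the rank one operator
in \eqref{eq:main} is the boundary term in an integration by parts. The cutoff $L$ is removed
before any derivative is taken, and a crude exponential bound suffices for this. Our inputs
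are the definition of $\aip$, the two facts about $\FG$ quoted above, and textbook properties
of Brownian motion, the Airy function and Fredholm determinants. No result of
\cite{MFQR13,CQR13,CH14} is used.

The idea of comparing the two half-lines is due to Dotsenko \cite{Dot13}, who combined it with
the non-rigorous replica method to obtain a formula for $\pp(\ct>t)$; see also Le Doussal
\cite{LD17a,LD17b}. Bothner and Liechty \cite{BL13} checked that Dotsenko's formula agrees
with \eqref{eq:main}, and \eqref{eq:green} below should be regarded as a version of that
identification. Our two-level formula, Proposition \ref{prop:two}, is an instance of the
general Brownian hitting formulas developed in \cite{QR19,MQR21}, from which we borrow the
functions $S_t$ and the idea of splitting the path at an intermediate time. The reduction of an
extended kernel to a path integral goes back to \cite{PS02,CQR13,BCR15}; related
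inclusion--exclusion expansions appear in \cite{MQR21,QR22}, and related integrals of rank one
operators in \cite{Rah26}. What we add is a short direct proof of the two-level formula and a
rigorous passage from it to Theorem \ref{thm:main}, uniqueness included.

A different line of work starts from finitely many non-intersecting Brownian paths. In this way
Schehr \cite{Sch12} derived an expression for $f$ in terms of Painlev\'e II, which was matched
with \eqref{eq:main} in \cite{BLS12}. Analogues of \eqref{eq:main} for finitely many paths are
proved in \cite{NR17}.

\section{Derivation of the formula}\label{sec:deriv}

Let $\ch=L^2([0,\infty))$. For $\phi,\chi\in\ch$ we denote by $\phi\otimes\chi$ the operator
with kernel $\phi(x)\chi(y)$; its trace norm is $\|\phi\otimes\chi\|_1=\|\phi\|\,\|\chi\|$. Our
integrals of operators will all converge absolutely in trace norm. The standard facts about
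determinants that we use are listed in Appendix \ref{sec:tech}, together with the proofs of
three elementary estimates.

Let $p_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$ and
\begin{equation}\label{eq:S}
  S_t(x)=e^{2t^3/3+tx}\Ai(x+t^2)=\frac1{2\pi\I}\int_{c+\I\rr}du\,e^{u^3/3+tu^2-xu},\qquad c>-t.
\end{equation}
The second equality is the usual integral for $\Ai$, with the variable shifted by $t$. By
Fourier inversion, $\int_\rr dx\,e^{ux}S_t(x)=e^{u^3/3+tu^2}$ for $\re u>-t$, and the integral
converges absolutely. It follows that
\begin{align}
  \int_\rr dz\,S_{-r}(x+z)S_t(y+z)&=p_{t-r}(x-y)\qquad(r<t),\label{eq:conv1}\\
  \int_\rr dz\,S_t(x+z)S_{-t}(y-z)&=2^{-1/3}\Ai\!\big(2^{-1/3}(x+y)\big).\label{eq:conv2}
\end{align}
Indeed, the left sides are convolutions evaluated at $x-y$ and $x+y$. Their transforms are
$e^{(t-r)u^2}$ for $r<\re u<t$ and $e^{2u^3/3}$ for $\re u>|t|$, the same as those of the right
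sides.

Define vectors $s_t(z)=S_t(z+\cdot)\in\ch$, and let primes denote derivatives in $z$. By
\eqref{eq:S}, $s_t(z)$ is smooth in $(t,z)$ and solves the heat equation,
\begin{equation}\label{eq:heat}
  \p_ts_t=s_t'',\qquad\int_\rr dx\,p_\tau(z-x)s_t(x)=s_{t+\tau}(z).
\end{equation}
Taking absolute values inside the contour integral gives, for every $c>|t|$ and $j,k\geq0$,
\begin{equation}\label{eq:bd}
  \|\p_t^j\p_z^ks_t(z)\|\leq Ce^{-cz}\quad\text{for all }z\in\rr,
\end{equation}
where $C$ depends on $c,j,k$ and is locally uniform in $t\in(-c,c)$. The solution absorbed at
level $a$ is given by the method of images:
\[v_{t,a}(z)=\uno{z<a}\big[s_t(z)-s_t(2a-z)\big].\]

\begin{prop}\label{prop:two}
  For $t\in\rr$ and $a\leq b$ we have $\pp(X_t\leq a,\,Y_t\leq b)=\det(I-K_t(a,b))_\ch$, where
  \begin{equation}\label{eq:K}
    K_t(a,b)=\int_\rr dz\,\big[s_t(z)\otimes s_{-t}(z)-v_{t,a}(z)\otimes v_{-t,b}(z)\big].
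  \end{equation}
\end{prop}

To see that the integral converges, collect the contributions of the points $a+z$ and $a-z$:
\begin{multline}\label{eq:K2}
  K_t(a,b)=\int_0^\infty dz\,\Big\{s_t(a+z)\otimes\big[s_{-t}(a+z)+s_{-t}(a-z)\big]\\
  -\big[s_t(a+z)-s_t(a-z)\big]\otimes s_{-t}(2b-a+z)\Big\}.
\end{multline}
Each of the four products has a factor whose argument increases with $z$. Apply \eqref{eq:bd}
with $2c$ to that factor and with $c$ to the other. This shows that each product, and each of
its derivatives, is $O(e^{-cz})$ in trace norm, locally uniformly in the parameters. Hence the
right side of \eqref{eq:K2} is a smooth function of $(t,a,b)\in\rr^3$ with values in the trace
class.

\begin{proof}[Proof of Proposition \ref{prop:two}]
  Let $g(r)=a$ for $r\leq t$ and $g(r)=b$ for $r>t$. Fix $L>|t|+1$ and times
  $-L<t_1<\dots<t_n<L$, and put $g_j=g(t_j)$. In \eqref{eq:def} take $x_j=g_j+t_j^2$, replace
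  $x,y$ by $x+t_j^2,\,y+t_k^2$, and multiply the kernel by
  $e^{2t_k^3/3+t_ky}/e^{2t_j^3/3+t_jx}$. The Fredholm series is unchanged, and by
  \eqref{eq:conv1} the kernel becomes
  \[\langle s_{-t_j}(x),s_{t_k}(y)\rangle-\uno{j<k}\,p_{t_k-t_j}(x-y),\qquad x>g_j,\ y>g_k.\]
  Write this as $UV-Q$, where $U\phi(j,x)=\langle s_{-t_j}(x),\phi\rangle$ for $\phi\in\ch$ and
  $V\xi=\sum_k\int_{g_k}^\infty dy\,\xi(k,y)s_{t_k}(y)$. After a further conjugation, $U$ and
  $V$ are Hilbert--Schmidt and $Q$ is trace class (Lemma \ref{lem:tc}). Since $Q^n=0$,
  \begin{equation}\label{eq:fd}
    \pp\big(h(t_j)\leq g_j,\ j=1,\dots,n\big)=\det(I+Q-UV)=\det\!\big(I-V(I+Q)^{-1}U\big)_\ch.
  \end{equation}

  Let $w$ be a Brownian motion on $[-L,L]$ with transition density $p$. For events
  $E\subseteq\{\max w>a\}$ define
  \begin{equation}\label{eq:Lambda}
    \Lambda_L(E)=\int_\rr dx\,\ee_{w(-L)=x}\big[\uno{E}\,s_{-L}(w(-L))\otimes s_{-L}(w(L))\big],
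  \end{equation}
  which converges absolutely (Lemma \ref{lem:int}). Let $E_j=\{w(t_j)>g_j\}$. For
  $j_1<\dots<j_\ell$, integrating out $w(\pm L)$ by \eqref{eq:heat} shows that
  $\Lambda_L(E_{j_1}\cap\dots\cap E_{j_\ell})$ equals
  \[\int_{g_{j_1}}^\infty dy_1\dotsi\int_{g_{j_\ell}}^\infty dy_\ell\,
    \prod_{i=1}^{\ell-1}p_{t_{j_{i+1}}-t_{j_i}}(y_i-y_{i+1})\;
    s_{t_{j_1}}(y_1)\otimes s_{-t_{j_\ell}}(y_\ell).\]
  The sum of these operators over $j_1<\dots<j_\ell$ is $VQ^{\ell-1}U$. By
  inclusion--exclusion,
  \[V(I+Q)^{-1}U=\sum_{\ell=1}^n(-1)^{\ell-1}VQ^{\ell-1}U=\Lambda_L(E_1\cup\dots\cup E_n).\]
  Now let the set of times increase to a dense subset of $(-L,L)$. A continuous function is at
  most $g$ on this subset if and only if it is at most $g$ on $[-L,L]$. So \eqref{eq:fd} and
  dominated convergence in \eqref{eq:Lambda} give
  \begin{equation}\label{eq:finiteL}
    \pp\big(h\leq g\text{ on }[-L,L]\big)=\det(I-K^L),\qquad
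    K^L=\Lambda_L\big(w(r)>g(r)\text{ for some }r\big).
  \end{equation}

  To compute $K^L$ we condition on $w(t)$. In \eqref{eq:Lambda} the starting point has
  Lebesgue measure as its law. Hence so does $w(t)$, and given $w(t)=z$ the paths $w(t-\cdot)$
  and $w(t+\cdot)$ are independent Brownian motions started at $z$. By \eqref{eq:heat}, the
  conditional mean of $s_{-L}(w(-L))\otimes s_{-L}(w(L))$ is $s_t(z)\otimes s_{-t}(z)$. We
  subtract the contribution of the event that the first path stays below $a$ and the second
  below $b$. By the reflection principle, the result is
  \[K^L=\int_\rr dz\,\big[s_t(z)\otimes s_{-t}(z)-v^L_{t,a}(z)\otimes v^L_{-t,b}(z)\big],\]
  where
  \begin{equation}\label{eq:vL}
    v^L_{t,a}(z)=\uno{z<a}\int_{-\infty}^adx\,\big[p_{L+t}(z-x)-p_{L+t}(2a-z-x)\big]s_{-L}(x).
  \end{equation}

  If the last integral ran over all of $\rr$, then \eqref{eq:vL} would equal $v_{t,a}(z)$
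  exactly, by \eqref{eq:heat}. The missing part involves only $x>a$, where $s_{-L}(x)$ is very
  small. Lemma \ref{lem:L} shows that, for any fixed $\kappa>0$, both
  $\|v^L_{t,a}(z)-v_{t,a}(z)\|$ and $\|v^L_{-t,b}(z)-v_{-t,b}(z)\|$ are at most
  $\ep_Le^{\kappa z}$, with $\ep_L\to0$. By \eqref{eq:bd}, $\|v_{t,a}(z)\|$ and
  $\|v_{-t,b}(z)\|$ are at most $Ce^{-cz}$. Choosing $\kappa>c>|t|$ we get
  \[\|K^L-K_t(a,b)\|_1\leq\int_{-\infty}^adz\,
    \big(2C\ep_Le^{(\kappa-c)z}+\ep_L^2e^{2\kappa z}\big)\longrightarrow0,\]
  and the proposition follows on letting $L\to\infty$ in \eqref{eq:finiteL}.
\end{proof}

We now differentiate. When $a=b=m$, two of the four products in \eqref{eq:K2} cancel, leaving
\begin{equation}\label{eq:R}
  K_t(m,m)=\int_\rr dz\,s_t(m+z)\otimes s_{-t}(m-z)=:R_m.
\end{equation}
By \eqref{eq:conv2}, $R_m$ has kernel $2^{-1/3}\Ai(2^{-1/3}(x+y+2m))$ and does not depend on
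$t$. The unitary map $W\phi(x)=2^{1/6}\phi(2^{1/3}x)$ of $\ch$ satisfies
$WR_mW^{-1}=P_0B_{4^{1/3}m}P_0$. Thus \eqref{eq:FS} gives
\begin{equation}\label{eq:GOE}
  \pp(\cm\leq m)=\det(I-R_m)=\FG(4^{1/3}m),
\end{equation}
and $I-R_m$ is invertible. Only one factor in \eqref{eq:K2} depends on $b$, so
\begin{equation}\label{eq:q}
  q(t,m):=\p_b\det\!\big(I-K_t(a,b)\big)\Big|_{a=b=m}
  =\FG(4^{1/3}m)\tr\!\big[(I-R_m)^{-1}D_{t,m}\big],
\end{equation}
where
\[D_{t,m}=\int_0^\infty dz\,\phi(z)\otimes\chi(z),\qquad
  \phi(z)=s_t(m+z)-s_t(m-z),\quad\chi(z)=2s_{-t}'(m+z).\]
Here $\p_t\phi=\phi''$, $\p_t\chi=-\chi''$ and $\phi(0)=0$, and the products decay at infinity
as in \eqref{eq:K2}. Therefore
\begin{equation}\label{eq:green}
  \begin{split}
    \p_tD_{t,m}&=\int_0^\infty dz\,(\phi''\otimes\chi-\phi\otimes\chi'')
    =\big[\phi'\otimes\chi-\phi\otimes\chi'\big]_0^\infty\\
    &=-4\,s_t'(m)\otimes s_{-t}'(m)=-\psi_{t,m}\otimes\psi_{-t,m},
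  \end{split}
\end{equation}
where the last step uses $2s_t'(m)=e^{2t^3/3+tm}\psi_{t,m}$. Inserting this in \eqref{eq:q} and
applying $W$,
\begin{equation}\label{eq:f}
  -\p_tq(t,m)=\FG(4^{1/3}m)\,\big\langle W\psi_{-t,m},\varrho_{4^{1/3}m}W\psi_{t,m}\big\rangle.
\end{equation}
The inner product is $\gamma(t,4^{1/3}m)$, so $-\p_tq$ is the first expression for $f$ in
\eqref{eq:main}. It equals the second because $P_0\Psi_{t,m}P_0=W\psi_{t,m}\otimes W\psi_{-t,m}$
and, whenever $I-B$ is invertible,
$\det(I-B+\phi\otimes\chi)=\det(I-B)\big(1+\langle\chi,(I-B)^{-1}\phi\rangle\big)$.

It remains to interpret $q$. Fix $\alpha<\beta$ and let $m_k=\alpha+k2^{-n}(\beta-\alpha)$. The
events $\{X_t\leq m_k<Y_t\leq m_{k+1}\}$, $0\leq k<2^n$, are disjoint, and as $n\to\infty$ their
union increases to $\{X_t<Y_t,\ \alpha<Y_t\leq\beta\}$. By Proposition \ref{prop:two} the union
has probability
\[\sum_{k=0}^{2^n-1}\Big[\det\!\big(I-K_t(m_k,m_{k+1})\big)-\det\!\big(I-K_t(m_k,m_k)\big)\Big].\]
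The determinant is smooth, so the $k$th term is $(m_{k+1}-m_k)q(t,m_k)+O(4^{-n})$, uniformly in
$k$. Since $Y_t=\cm$ when $X_t<Y_t$, we conclude that
\begin{equation}\label{eq:tail}
  \pp\big(X_t<Y_t,\ \alpha<\cm\leq\beta\big)=\int_\alpha^\beta dm\,q(t,m).
\end{equation}
At the start of the next section we check that $h$ almost surely has a leftmost maximizer
$\ct_-$ and a rightmost one $\ct_+$, and tends to $-\infty$ at both ends of the line. Then
$\{X_t<Y_t\}=\{\ct_->t\}$. Subtracting \eqref{eq:tail} at two times $t_1<t_2$ and using
\eqref{eq:f} gives
\[\pp\big(t_1<\ct_-\leq t_2,\ \alpha<\cm\leq\beta\big)
  =\int_{t_1}^{t_2}dt\int_\alpha^\beta dm\,f(t,m).\]
Hence $f$ is the joint density of $\ct_-$ and $\cm$.

\section{Existence and uniqueness of the maximizer}\label{sec:uniq}

Take $t=0$ in \eqref{eq:R} and use \eqref{eq:bd} with $c=2$ and $c=1$. This gives
\[\|R_m\|_1\leq C\int_0^\infty dz\,e^{-2(m+z)}e^{-(m-z)}=Ce^{-3m},\]
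so $\pp(\cm>m)=O(e^{-3m})$ as $m\to\infty$, by \eqref{eq:GOE}. For $n\in\zz$, stationarity gives
\[\pp\Big(\max_{[n,n+1]}\aip>|n|+1\Big)=\pp\Big(\max_{[0,1]}\aip>|n|+1\Big)\leq\pp(\cm>|n|),\]
which is summable. By the Borel--Cantelli lemma, almost surely $h(t)\to-\infty$ as
$|t|\to\infty$. The set of maximizers is therefore nonempty and compact, and $\ct_-\leq\ct_+$
are well defined.

Reversing time transposes the kernel in \eqref{eq:def}, so $h(-\,\cdot)$ has the same law as
$h$. Consequently $\ct_+$ has the same law as $-\ct_-$. On the other hand, $\varrho_m$ is
symmetric, so $f(-t,m)=f(t,m)$ by \eqref{eq:f}, and $-\ct_-$ has the same law as $\ct_-$. For
every rational $r$ we thus have
\[\pp(\ct_-\leq r<\ct_+)=\pp(\ct_-\leq r)-\pp(\ct_+\leq r)=0.\]
Hence $\ct_-=\ct_+$ almost surely, and Theorem \ref{thm:main} is proved.

Along the way we have recovered, in \eqref{eq:GOE}, the law of $\cm$ found in
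\cite{Joh03,CQR13}. Since $f$ is a joint density, its $\cm$ marginal is
$\frac{d}{dm}\FG(4^{1/3}m)$, with no need for a separate computation.

\appendix

\section{Technical estimates}\label{sec:tech}

We use the following facts from \cite[Chapters 2, 3 and 5]{Sim05}. The map $K\mapsto\det(I-K)$
is smooth on the trace class, and $\p\det(I-K)=-\det(I-K)\tr[(I-K)^{-1}\p K]$ when $I-K$ is
invertible, which happens exactly when $\det(I-K)\neq0$. The determinant is multiplicative, and
$\det(I+Q)=1$ for nilpotent trace class $Q$. If $A$ and $B$ are Hilbert--Schmidt, then $AB$ is
trace class and $\det(I-AB)=\det(I-BA)$. Finally, for a trace class operator with a continuous
kernel the determinant is given by the Fredholm series (see also \cite{Bri88}).

The three lemmas below use the notation of the proof of Proposition \ref{prop:two}.

\begin{lem}\label{lem:tc}
  Let $N$ be multiplication by $e^{jx}$ on the $j$th summand of
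  $\bigoplus_jL^2((g_j,\infty))$. The kernels $NU$ and $VN^{-1}$ define Hilbert--Schmidt
  operators, and $NQN^{-1}$ defines a trace class operator.
\end{lem}

This conjugation changes neither the Fredholm series of $UV-Q$ nor the products $VQ^{\ell-1}U$.

\begin{proof}
  The first claim follows from \eqref{eq:bd} with $c>\max\{n,L\}$. For the second, let $j<k$,
  $\tau=(t_k-t_j)/2$, $\theta=j+\frac12$ and $\eta(x)=e^{\theta x}p_\tau(x)\in L^2(\rr)$. The
  $(j,k)$ block of $NQN^{-1}$ is
  \[e^{jx}p_{2\tau}(x-y)e^{-ky}
    =\int_\rr dz\,\big[e^{-x/2}\eta(x-z)\big]\big[\eta(z-y)e^{-(k-\theta)y}\big].\]
  Both brackets are square integrable kernels, because $x>g_j$, $y>g_k$ and $k>\theta$.
\end{proof}

\begin{lem}\label{lem:int}
  For fixed $L$ and $E=\{\max w>a\}$, the integral \eqref{eq:Lambda} converges absolutely in
  trace norm.
\end{lem}

\begin{proof}
  The variable $w^*=\max_r|w(r)-w(-L)|$ has Gaussian tails, and its law does not depend on
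  $x=w(-L)$. On $E$ we have $x>a-w^*$, and always $w(L)\geq x-w^*$. By \eqref{eq:bd} with $c>L$,
  the integral of the trace norm is at most
  \[C\,\ee\int_{a-w^*}^\infty dx\,e^{-2cx+cw^*}=C'\,\ee\big[e^{3cw^*}\big]<\infty.\qedhere\]
\end{proof}

\begin{lem}\label{lem:L}
  For $t,a,z\in\rr$, $\kappa>0$ and $L\geq\max\{\kappa,|t|+1\}$,
  \[\|v^L_{t,a}(z)-v_{t,a}(z)\|\leq e^{-2L^3/3+\kappa^2(L+t)-(L+1+\kappa)a}\,e^{\kappa z}.\]
\end{lem}

\begin{proof}
  We may assume $z<a$. Up to sign, the difference is the integral in \eqref{eq:vL} taken over
  $x>a$. For $\tau\geq1$ we have $p_\tau(y)\leq e^{\kappa^2\tau-\kappa|y|}$, so for such $x$
  both heat kernels in \eqref{eq:vL} lie between $0$ and $e^{\kappa^2(L+t)+\kappa(z+x-2a)}$.
  Next, \eqref{eq:S} with $c=L+1$ gives
  \[|S_{-L}(x)|\leq e^{(L+1)^3/3-L(L+1)^2-(L+1)x}\leq e^{-2L^3/3-(L+1)x},\]
  and hence the same bound for $\|s_{-L}(x)\|$. Multiply the two bounds and integrate over
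  $x>a$, using $L+1-\kappa\geq1$.
\end{proof}

\end{document}
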